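\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dee}{\mathrm{d}}
\allowdisplaybreaks

\begin{document}
\title{Preservation of $F$-convexity and disruption of\\ quasi-convexity under the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the $F$-convexities preserved under the heat flow in $\R^n$ with no regularity assumption on $F$: the $C^2$-regularity assumed by Ishige, Petitt, and Salani is a consequence of preservation.
For $n\ge2$ we also determine when all solutions with $F$-convex data remain at least quasi-convex.
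Under a sharp growth condition, this happens exactly when $F$-convexity is stronger than convexity, which settles a problem left open by these authors.
In general, it is equivalent to a family of one-dimensional Poincar\'e-type inequalities, and it can happen even if no preserved convexity is weaker than $F$-convexity.
\end{abstract}

\section{Introduction}

This paper deals with convexity properties of solutions to the Cauchy problem
\begin{equation}
\tag{H}\label{H}
\partial_tu=\Delta u\quad\text{in }\R^n\times(0,T),\qquad u(\cdot,0)=\phi\quad\text{in }\R^n,
\end{equation}
where $n\ge1$ and $\phi\ge0$ is continuous. Set
\[
[e^{t\Delta}\phi](x):=(4\pi t)^{-\frac n2}\int_{\R^n}e^{-\frac{|x-y|^2}{4t}}\phi(y)\,\dee y,
\qquad
T(\phi):=\sup\{t>0:[e^{t\Delta}\phi](0)<\infty\},
\]
with $\sup\emptyset=0$. If $T(\phi)>0$, then $e^{t\Delta}\phi$ is the nonnegative solution of \eqref{H} and $T(\phi)$ is its maximal existence time.

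Brascamp and Lieb \cite{BL} proved that the heat flow preserves log-concavity, whereas quasi-concavity can be lost when $n\ge2$ (see \cite{IS}).
Ishige, Salani, and Takatsu \cite{IST} characterized the $F$-concavities, with $F$ of class $C^2$, that are preserved under the Dirichlet heat flow.
They also showed that, if $n\ge 2$ and $F$-concavity is not stronger than log-concavity, then some $F$-concave datum loses even its quasi-concavity.
The corresponding theory for convexity was started by Ishige, Petitt, and Salani \cite{IPS}.
Here the data are unbounded, and their growth plays an essential role.
We recall the setting of \cite{IPS}.

\begin{definition}\label{D1}
A strictly increasing function $F:[0,\infty)\to\R\cup\{-\infty\}$ is \emph{admissible} if it is continuous on $(0,\infty)$ and $F(0)=\lim_{r\to0^+}F(r)$.
Its inverse on $J_F:=F((0,\infty))$ is denoted by $f_F$. If $F(0)>-\infty$, we extend $f_F$ by zero to $(-\infty,F(0)]$.
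\begin{itemize}
\item[{\rm(1)}] A function $\phi:\R^n\to[0,\infty)$ is \emph{$F$-convex} if $F(\phi)$ is convex, and $\mathcal C[F]$ is the set of such functions.
If $\mathcal C[F_1]\subset\mathcal C[F_2]$, then $F_1$-convexity is called \emph{stronger} than $F_2$-convexity, and the latter \emph{weaker} than the former.
\item[{\rm(2)}] $F$-convexity is \emph{preserved} under the heat flow if $e^{t\Delta}\phi\in\mathcal C[F]$ whenever $\phi\in\mathcal C[F]$ and $0<t<T(\phi)$.
\end{itemize}
\end{definition}

Convexity and log-convexity correspond to $F(r)=r$ and $F(r)=\log r$, and both are preserved.
Every $F$-convex function is \emph{quasi-convex}, that is, its sublevel sets are convex. We work under the condition
\begin{equation}
\tag{F}\label{F}
\lim_{r\to\infty}F(r)=\infty,\qquad
\sigma_F:=\limsup_{r\to\infty}\frac{\sqrt{2\log r}}{F(r)}<\infty .
\end{equation}
Since $f_F$ is monotone, $\sigma_F$ is finite (resp.\ zero) exactly when $e^{-Az^2}f_F(z)$ is integrable near $+\infty$ for some (resp.\ every) $A>0$. These are conditions (F) and (F') of \cite{IPS}.
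Condition \eqref{F} only excludes trivial cases: if it fails, then every $\phi\in\mathcal C[F]$ with $T(\phi)>0$ is constant (see the proof of \cite[Theorem~1.1~(1),~(2)]{IPS}).
The main result of \cite{IPS} is the following.

\medskip\noindent
{\bf Theorem A} (\cite[Theorem~1.1~(3)]{IPS}).
{\it Let $F$ be admissible and satisfy \eqref{F}, and assume that $F\in C^2((0,\infty))$. Then $F$-convexity is preserved under the heat flow if and only if $F'>0$ in $(0,\infty)$ and $g_F:=(\log f_F')'$ is convex on $J_F$.}
\medskip

Our first theorem removes the regularity assumption. It also shows that preservation is decided by the single $F$-convex datum $\phi_F(x):=f_F(x_1)$.

\begin{theorem}\label{T1}
Let $n\ge1$, and let $F$ be admissible and satisfy \eqref{F}. The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $F$-convexity is preserved under the heat flow in $\R^n$.
\item[{\rm(b)}] There is a sequence $t_k\to0^+$ such that $e^{t_k\Delta}\phi_F$ is $F$-convex for every $k$.
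\item[{\rm(c)}] $F\in C^2((0,\infty))$, $F'>0$ in $(0,\infty)$, and $g_F$ is convex on $J_F$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C1}
Consider the $F$-convexities that satisfy \eqref{F} and are preserved under the heat flow.
\begin{itemize}
\item[{\rm(1)}] Those with $\sigma_F=0$ are stronger than convexity and weaker than log-convexity.
\item[{\rm(2)}] The whole family has neither a weakest nor a strongest element.
\end{itemize}
\end{corollary}

For $F$ of class $C^2$, assertion (1) is \cite[Theorem~1.2]{IPS}.

Next, we ask whether any convexity survives when $F$-convexity is not preserved.

\begin{definition}\label{D2}
We say that $F$ has property $(\mathrm Q_n)$ if $e^{t\Delta}\phi$ is quasi-convex whenever $\phi$ is $F$-convex on $\R^n$ and $0<t<T(\phi)$.
\end{definition}

The answer depends on the growth condition
\begin{equation}
\tag{G}\label{G}
\limsup_{r\to\infty}\left(\sqrt{2\log r}-\sigma_FF(r)\right)=\infty .
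\end{equation}
It holds automatically if $\sigma_F=0$. It also holds if $f_F(z)=\exp(z^2/2+z^{3/2})$ for large $z$, and it fails if $f_F(z)=\exp(z^2/2+\beta z)$ for large $z$, where $\beta\in\R$.

\begin{theorem}\label{T2}
Let $n\ge2$, and let $F$ be admissible and satisfy \eqref{F} and \eqref{G}.
Then $F$ has property $(\mathrm Q_n)$ if and only if $F$-convexity is stronger than convexity, that is, $F$ is concave on $(0,\infty)$.
If $F$ is not concave, then for every $t_*>0$ there are $c_1,c_2>0$ such that the $F$-convex function
\begin{equation}\label{datum}
\phi(x)=f_F(\max\{c_1x_1,c_2x_2\})
\end{equation}
satisfies $T(\phi)>t_*$ and $e^{t_*\Delta}\phi$ is not quasi-convex.
\end{theorem}

In \cite[Remark~1.3~(2)]{IPS} it is left open whether, for $n\ge2$, every $F$-convexity strictly weaker than convexity fails to be preserved.
For $F$ of class $C^2$ this can be deduced from \cite[Theorem~1.2]{IPS}. We obtain it for every admissible $F$, in a stronger form.

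\begin{corollary}\label{C2}
Let $F$-convexity be strictly weaker than convexity. Then, for every $n\ge1$, we have $T(\phi_F)=\infty$, and $e^{t\Delta}\phi_F$ fails to be $F$-convex for all small $t>0$.
If $n\ge2$, then for every $t_*>0$ there is $\phi\in\mathcal C[F]$ with $T(\phi)=\infty$ such that $e^{t_*\Delta}\phi$ is not quasi-convex.
\end{corollary}

\begin{remark}
{\rm For $F(r)=r^\alpha$ with $\alpha>1$, the datum \eqref{datum} is $\max\{c_1x_1,c_2x_2,0\}^{1/\alpha}$. It is homogeneous, so the solution is self-similar, and quasi-convexity fails at \emph{every} $t>0$.}
\end{remark}

We now drop condition \eqref{G}. Set
\[
\gamma(\xi):=(2\pi)^{-\frac12}e^{-\frac{\xi^2}2},\qquad \Phi(\xi):=\int_{-\infty}^\xi\gamma(s)\,\dee s .
\]
Let $\mathcal Z_F$ be the set of all $\zeta\in C^\infty(\R)$ with $\zeta''<0$ and $\sigma_F<\inf\zeta'\le\sup\zeta'<\infty$. For $\zeta\in\mathcal Z_F$, define
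\[
\dee\mu_\zeta(z):=\gamma(\zeta(z))\,\dee f_F(z),
\]
where $\dee f_F$ is the Lebesgue--Stieltjes measure of $f_F$. The measure $\mu_\zeta$ is nonzero and has finite moments of all orders (see \eqref{growth} below).

\begin{theorem}\label{T3}
Let $F$ be admissible and satisfy \eqref{F}. The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] $F$ has property $(\mathrm Q_n)$ for some $n\ge2$.
\item[{\rm(b)}] $F$ has property $(\mathrm Q_n)$ for all $n\ge1$.
\item[{\rm(c)}] For every $\zeta\in\mathcal Z_F$ and every $\eta\in C^\infty(\R)$ such that $\eta$, $\eta'$ are bounded and $\int_\R\eta\,\dee\mu_\zeta=0$,
\begin{equation}
\tag{P}\label{P}
-\int_\R\zeta\eta^2\,\dee\mu_\zeta\le\int_\R\frac{(\eta')^2}{|\zeta''|}\,\dee\mu_\zeta .
\end{equation}
\end{itemize}
\end{theorem}

Property $(\mathrm Q_n)$ clearly holds if $F$-convexity is stronger than some preserved convexity.
The converse is true under \eqref{G}, by Theorem~\ref{T2}, and its analogue for concavity is true by \cite[Theorem~1.5]{IST}.
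Our last theorem shows that the converse is false in general. It also shows that the conclusion of Theorem~\ref{T2} breaks down for every concave behavior of $F$ at infinity that \eqref{G} excludes.

\begin{theorem}\label{T4}
Let $F$ be admissible and concave on $(0,\infty)$. Assume that \eqref{F} holds and \eqref{G} fails, and let $r_1>0$.
\begin{itemize}
\item[{\rm(1)}] There is an admissible function $\widetilde F$, equal to $F$ on $[r_1,\infty)$ and strictly convex on $[0,r_1]$, which has property $(\mathrm Q_n)$ for all $n\ge1$.
\item[{\rm(2)}] For a suitable choice of $F$, no $F_0$-convexity weaker than $\widetilde F$-convexity is preserved under the heat flow.
\end{itemize}
\end{theorem}

\begin{remark}
{\rm Theorem~\ref{T3} is an exact criterion for every $F$. However, when \eqref{G} fails, we do not know how to replace the inequalities \eqref{P} by a more explicit condition on $F$.}
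\end{remark}

Let us describe the ideas of the proofs. The implication (c)$\Rightarrow$(a) of Theorem~\ref{T1} is quoted from Theorem~A.
The necessity part of Theorem~A is proved in \cite{IPS}, following \cite{IST} and \cite{K}, by taking a datum for which $F(\phi)$ is locally affine and differentiating at $t=0$.
We use the same kind of datum. As the time derivative is not available, we work with difference quotients, which are convex in space and turn out to be compact.
A similar gain of regularity is known for convex quasi-arithmetic means \cite{PP}.

For Theorem~\ref{T2}, we observe that in a suitable region the solution with datum \eqref{datum} is nearly a sum of a function of $x_1$ and a function of $x_2$.
Debreu and Koopmans \cite{DK} showed that such a sum can be quasi-convex only if the nonconvexity of one summand is compensated by the other.
We use a discrete form of their idea, and \eqref{G} rules out the compensation.
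For Theorem~\ref{T3}, Ehrhard's Gaussian rearrangement \cite{E1,E2} reduces the diffusion to one variable. Inequality \eqref{P} then appears as a second variation, in the spirit of Colesanti \cite{C}.

Section~2 collects preliminary lemmas. Theorem~\ref{T1} is proved in Section~3, Theorem~\ref{T2} in Section~4, and Theorems~\ref{T3} and \ref{T4} in Section~5.
In Section~6 we remove the $C^2$ assumption from the characterization in \cite{IST} for the Dirichlet heat flow.

\section{Preliminaries}

In this section $F$ is admissible and satisfies \eqref{F}. Here and below we write $f=f_F$ and $\sigma=\sigma_F$.
The function $f$ is continuous and nondecreasing on $\R$, and $f(-\infty)=0$. Since $\sigma=\limsup_{z\to\infty}\sqrt{2\log f(z)}/z$, we have
\begin{equation}\label{growth}
\sup_{z\in\R}e^{-q^2z^2/2}f(z)<\infty,\qquad \int_\R e^{-q^2z^2/2}\,\dee f(z)<\infty\qquad\text{for all }q>\sigma .
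\end{equation}
Let $\gamma_n$ be the standard Gaussian measure on $\R^n$, so that $[e^{\Delta/2}\phi](x)=\int\phi(x+x')\,\dee\gamma_n(x')$.
Both $F$-convexity and quasi-convexity are invariant under dilations, and $[e^{t\Delta}\phi(c\,\cdot)](x)=[e^{c^2t\Delta}\phi](cx)$. Hence it suffices to test $(\mathrm Q_n)$ at $t=1/2$.

We use the following fact (see \cite[Lemma~2.1]{IPS}): for any admissible $F_0$,
\begin{equation}\label{order}
\mathcal C[F]\subset\mathcal C[F_0]\quad\text{if and only if}\quad F_0\circ f\text{ is convex on }J_F .
\end{equation}

\begin{lemma}\label{L1}
\begin{itemize}
\item[{\rm(1)}] $\mathcal C[F]$ consists of the zero function and the functions $f(v)$ with $v:\R^n\to\R$ convex.
\item[{\rm(2)}] If $L\ge0$ and $L\sigma<1$, then $f(C+L|x|)$ is $\gamma_n$-integrable for every $C\in\R$. If $v$ is $L$-Lipschitz and $\sqrt{2t}\,L\sigma<1$, then $T(f(v))>t$.
\item[{\rm(3)}] If $v$ is convex, $T(f(v))>1/2$, and $v(x)\ge\langle p,x\rangle+c$ on $\R^n$, then $|p|\sigma<1$.
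\end{itemize}
\end{lemma}
{\bf Proof.}
If $v$ is convex, then so is $F(f(v))=\max\{v,F(0)\}$. Conversely, let $\phi\in\mathcal C[F]$.
If $F(\phi)$ equals $-\infty$ at one point, then by convexity it does so everywhere, and $\phi\equiv0$. Otherwise $\phi=f(v)$ with $v=F(\phi)$. This proves (1).
Assertion (2) follows from \eqref{growth}.

For (3), let $p\ne0$ and $t\in(1/2,T(f(v)))$. For every $z\in\R$,
\[
\infty>[e^{t\Delta}f(v)](0)\ge\int_\R f(\sqrt{2t}\,|p|\xi+c)\gamma(\xi)\,\dee\xi\ge f(z)\,\Phi\left(-\frac{z-c}{\sqrt{2t}\,|p|}\right).
\]
Letting $z\to\infty$, we get $|p|\sigma\le(2t)^{-1/2}<1$. $\Box$
\medskip

The next lemma allows us to switch off the diffusion in one variable.

\begin{lemma}\label{L2}
Let $n\ge2$. Let $w$ be convex and Lipschitz on $\R^2$, with $|\partial_1w|\le1/q$ a.e.\ for some $q>\sigma$. Assume that
\[
W(s,y):=\int_\R f(w(s+\xi,y))\gamma(\xi)\,\dee\xi
\]
is not quasi-convex on $\R^2$. Then, for small $\delta>0$, the $F$-convex function $\phi_\delta(x):=f(w(x_1,\delta x_2))$ satisfies $T(\phi_\delta)>1/2$, and $e^{\Delta/2}\phi_\delta$ is not quasi-convex.
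\end{lemma}
{\bf Proof.}
The Lipschitz constant of $w(x_1,\delta x_2)$ is at most $1/q+C\delta$. By Lemma~\ref{L1}~(2), $T(\phi_\delta)>1/2$ for small $\delta$, and dominated convergence gives
\[
[e^{\Delta/2}\phi_\delta](s,y/\delta,0,\dots,0)=\int_{\R^2}f(w(s+x_1,y+\delta x_2))\,\dee\gamma_2(x)\to W(s,y)
\]
as $\delta\to0^+$. The failure of quasi-convexity of $W$ is a strict inequality between its values at three collinear points, so it persists for small $\delta$. $\Box$
\medskip

Finally, we recall two classical inequalities. Let $K_0,K_1\subset\R^n$ be closed convex sets of positive measure, $\lambda\in(0,1)$, $s>0$, and let $B$ be the closed unit ball. Then
\begin{align}
\Phi^{-1}\bigl(\gamma_n((1-\lambda)K_0+\lambda K_1)\bigr)&\ge(1-\lambda)\Phi^{-1}(\gamma_n(K_0))+\lambda\Phi^{-1}(\gamma_n(K_1)),\label{Ehr}\\
\Phi^{-1}\bigl(\gamma_n(K_0+sB)\bigr)&\ge\Phi^{-1}(\gamma_n(K_0))+s.\label{iso}
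\end{align}
These are Ehrhard's inequality \cite{E1} and the Gaussian isoperimetric inequality \cite{B,ST}.
The following lemma is a version with a parameter of known properties of the Gaussian rearrangement (see \cite{E2} and \cite[Lemma~2.2]{V}).

\begin{lemma}\label{L3}
Let $v$ be convex and $L$-Lipschitz on $\R^n$, let $x_0,\omega\in\R^n$ with $|\omega|=1$, and set $v_y(x):=v(x_0+y\omega+x)$.
There is a convex Lipschitz function $w$ on $\R^2$, with $0\le\partial_1w\le L$ a.e., such that
\[
\int_{\R^n}f(v_y)\,\dee\gamma_n=\int_\R f(w(\xi,y))\gamma(\xi)\,\dee\xi,\qquad y\in\R .
\]
\end{lemma}
{\bf Proof.}
Define $w(\xi,y):=\min\{z:\gamma_n(\{v_y\le z\})\ge\Phi(\xi)\}$.
Then $w(\cdot,y)$ is nondecreasing, and its distribution under $\gamma_1$ is that of $v_y$ under $\gamma_n$. This gives the identity.
Since $|v_y-v_{y'}|\le L|y-y'|$, the function $w$ is $L$-Lipschitz in $y$.

For $i=0,1$, let $w_i:=w(\xi_i,y_i)$ and $K_i:=\{v_{y_i}\le w_i\}$, so that $\gamma_n(K_i)\ge\Phi(\xi_i)$. We have
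\[
K_0+sB\subset\{v_{y_0}\le w_0+Ls\},\qquad
(1-\lambda)K_0+\lambda K_1\subset\{v_{(1-\lambda)y_0+\lambda y_1}\le(1-\lambda)w_0+\lambda w_1\}.
\]
Thus \eqref{iso} yields $w(\xi_0+s,y_0)\le w_0+Ls$, and \eqref{Ehr} yields the convexity of $w$. $\Box$

\section{Proofs of Theorem~\ref{T1} and Corollary~\ref{C1}}

The regularity of $F$ comes from a local, one-dimensional statement.

\begin{proposition}\label{P1}
Let $F$ be continuous and strictly increasing on an open interval $I$, let $f:=F^{-1}$, and let $K\subset F(I)$ be a nonempty open interval.
Let $\phi:\R\to\overline I$ be nondecreasing, with $\phi=f$ on $K$ and $|\phi(z)|\le Ce^{Cz^2}$ on $\R$ for some $C>0$.
Assume that $F(e^{t_k\Delta}\phi)$ is convex {\rm(}resp.\ concave{\rm)} on $K$ for a sequence $t_k\to0^+$.
Then $f\in C^2(K)$, $f'>0$ on $K$, and $f''/f'$ is convex {\rm(}resp.\ concave{\rm)} on $K$.
\end{proposition}
{\bf Proof.}
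The concave case follows from the convex one applied to $-F(-r)$ and $-\phi(-z)$, so we consider the convex case.
Set $u_k:=e^{t_k\Delta}\phi$. Since $\phi$ is nondecreasing and nonconstant, $u_k$ is smooth, $u_k'>0$, and $u_k(\R)\subset I$.
Moreover, $u_k\to f$ locally uniformly on $K$. The function $w_k:=F\circ u_k$ is convex and strictly increasing on $K$, and $w_k(z)\to z$ locally uniformly on $K$.

\smallskip
\emph{Step 1.} Let $K'\subset K$ be a compact interval. Fix $k$ so large that $K'$ lies in the open interval $w_k(K)$. On this interval,
\[
f=u_k\circ w_k^{-1}.
\]
The function $w_k^{-1}$ is concave and strictly increasing there. Hence it is Lipschitz on $K'$, and its derivative is monotone and lies between two positive constants on $K'$.
By the chain rule, $f$ is Lipschitz on $K'$, and $f'$ has bounded variation and a positive lower bound on $K'$.
Consequently, $f$ is locally bi-Lipschitz on $K$, and the distribution $f''$ is a Radon measure on $K$.

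\smallskip
\emph{Step 2.} Let $\chi\in C_c^\infty(K)$ be equal to $1$ near $K'$. By Step~1, $(\chi f)''$ is a finite measure, and
\[
\frac{e^{t\Delta}(\chi f)-\chi f}{t}=\frac1t\int_0^te^{s\Delta}(\chi f)''\,\dee s .
\]
The right-hand side is bounded in $L^1(\R)$ and tends to $(\chi f)''$ in the sense of distributions as $t\to0^+$.
Since $\phi-\chi f$ vanishes near $K'$, we also have $e^{t\Delta}(\phi-\chi f)=o(t)$ uniformly on $K'$.
Therefore $d_k:=(u_k-f)/t_k$ is bounded in $L^1_{\rm loc}(K)$, and $d_k\to f''$ in $\mathcal D'(K)$.

\smallskip
\emph{Step 3.} The function $g_k(z):=(w_k(z)-z)/t_k$ is convex on $K$, and
\begin{equation}\label{dk}
d_k(z)=\frac{f(z+t_kg_k(z))-f(z)}{t_k}.
\end{equation}
Since $t_kg_k\to0$ locally uniformly and $f$ is locally bi-Lipschitz, on each compact subset of $K$ we have $C^{-1}|g_k|\le|d_k|\le C|g_k|$ for large $k$.
By Step~2, $g_k$ is bounded in $L^1_{\rm loc}(K)$.
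A sequence of convex functions with this property is locally uniformly bounded and locally equi-Lipschitz (see \cite[Section~6.3]{EG}).
Passing to a subsequence, we may assume that $g_k$ converges locally uniformly to a convex function $g$.

It follows that $d_k$ is locally uniformly bounded. Hence $f''\in L^\infty_{\rm loc}(K)$, so $f\in C^1(K)$, and $f'>0$ by Step~1.
Now \eqref{dk} and the mean value theorem give $d_k\to f'g$ locally uniformly. Thus $f''=f'g$ in $\mathcal D'(K)$.
The right-hand side is continuous, so $f\in C^2(K)$, and $f''/f'=g$ is convex. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{T1}.}
By Lemma~\ref{L1}, $\phi_F$ is $F$-convex and $T(\phi_F)>0$, so (a) implies (b).
Assume (b). Since $[e^{t\Delta}\phi_F](x)=[e^{t\Delta}f](x_1)$, Proposition~\ref{P1} applies with $I=(0,\infty)$, $K=J_F$, and $\phi=f$. Together with the inverse function theorem, it gives (c).
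Finally, (c) implies (a) by Theorem~A. $\Box$

\begin{lemma}\label{L4}
Let $F$ be admissible and satisfy \eqref{F}, and let $F$-convexity be preserved under the heat flow. Then $z^{-2}\log f(z)\to\sigma^2/2$ as $z\to\infty$.
If $\sigma=0$, then $f$ is convex and log-concave on $J_F$.
\end{lemma}
{\bf Proof.}
By Theorem~\ref{T1}, $g:=g_F$ is convex, so $\kappa:=\lim_{z\to\infty}g(z)/z\in(-\infty,\infty]$ exists, and $z^{-2}\log f'(z)\to\kappa/2$.
Since $f$ is unbounded, $\kappa\ge0$. Integrating $f'$, we get $z^{-2}\log f(z)\to\kappa/2$, and hence $\kappa=\sigma^2$.

Let $\sigma=0$. Then the convex function $g$ is nonincreasing. If it were negative somewhere, $f'$ would decay exponentially and $f$ would be bounded. Thus $g\ge0$, and $f$ is convex. For $z'<z$ in $J_F$,
\[
f'(z)\ge\int_{z'}^zg(s)f'(s)\,\dee s\ge g(z)(f(z)-f(z')).
\]
Letting $z'\to F(0)$, we obtain $(f')^2\ge ff''$, which is the log-concavity of $f$. $\Box$

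\medskip\noindent
{\bf Proof of Corollary~\ref{C1}.}
Assertion (1) follows from Lemma~\ref{L4} and \eqref{order}. To prove (2), set
\[
f_*(z):=\int_{-1}^ze^{s^2/2}\,\dee s,\qquad z\ge-1 .
\]
For $c>0$, let $F_c$ be the inverse of $cf_*$. Then $\sigma_{F_c}=1$ and $g_{F_c}(z)=z$, so $F_c$-convexity is preserved. The function $f_*$ is neither convex nor log-concave.

Suppose that $F$-convexity is the weakest element. It is weaker than convexity, so $F$ is convex by \eqref{order}, and hence $\sigma_F=0$.
By (1), $F$-convexity coincides with convexity. Then $F_1$-convexity is stronger than convexity, which is impossible because $f_*$ is not convex.

Suppose that $F$-convexity is the strongest element. By \eqref{order}, $F_c\circ f$ is convex, so its inverse $F\circ(cf_*)$ is concave, for every $c>0$.
Choose $z_0>-1$ with $\beta:=f_*(z_0)f_*''(z_0)/f_*'(z_0)^2>1$.
By Theorem~\ref{T1} we may differentiate $F\circ(cf_*)$ twice at $z_0$. Taking $c=r/f_*(z_0)$, we find $rF''(r)+\beta F'(r)\le0$ for all $r>0$.
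Thus $r^\beta F'(r)$ is nonincreasing and $F$ is bounded above, contrary to \eqref{F}. $\Box$

\section{Proofs of Theorem~\ref{T2} and Corollary~\ref{C2}}

{\bf Proof of Theorem~\ref{T2}.}
By \eqref{order}, $F$-convexity is stronger than convexity if and only if $F$ is concave. In that case $(\mathrm Q_n)$ holds, because convexity is preserved.

Assume that $F$ is not concave on $(0,\infty)$. Being continuous, it is not midpoint concave. Hence there are $r_0>\rho>\epsilon>0$ such that the numbers
\[
a_\pm:=F(r_0\pm\rho),\qquad a_*:=F(r_0+\epsilon)
\]
satisfy $a_-<a_*<(a_-+a_+)/2$. Write $a_*=\lambda a_++(1-\lambda)a_-$ with $\lambda\in(0,1/2)$, and set $\theta:=\lambda/(1-\lambda)\in(0,1)$.
Fix $R>0$ so large that
\begin{equation}\label{R}
2\rho\,\Phi(-R-qa_-)<\epsilon,\qquad R+qa_+\ge0\qquad\text{for all }q\in[\sigma,\sigma+1].
\end{equation}

For $q\in(\sigma,\sigma+1]$, to be chosen below, let $W$ be as in Lemma~\ref{L2} with $w(\xi,y)=\max\{\xi/q,y\}$. By Fubini's theorem,
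\[
W(s,y)=f(y)+\int_y^\infty\Phi(s-qz)\,\dee f(z).
\]
The function
\[
V(s):=\int_{a_+}^\infty\Phi(s-qz)\,\dee f(z)
\]
is increasing, and it is finite on $\R$ by \eqref{growth}. Since $f(a_+)-f(a_-)=2\rho$, it follows from \eqref{R} that
\begin{equation}\label{sum}
0\le W(s,y)-f(y)-V(s)<\epsilon\qquad\text{for }s\le-R,\ y\in[a_-,a_+].
\end{equation}
Set $s_k:=-R-\theta^k$ for $k\ge0$. Since $\theta=\lambda+(1-\lambda)\theta^2$, we have
\begin{equation}\label{coll}
(s_k,a_*)=\lambda(s_{k-1},a_+)+(1-\lambda)(s_{k+1},a_-),\qquad k\ge1 .
\end{equation}

We claim that $q$ can be chosen so that
\begin{equation}\label{first}
V(s_1)-V(s_0)\ge\rho .
\end{equation}
By the second condition in \eqref{R} and the monotonicity of $\gamma$ on $[0,\infty)$, for every $z\ge a_+$,
\begin{equation}\label{lower}
\begin{split}
V(s_1)-V(s_0)&\ge(1-\theta)\int_{a_+}^\infty\gamma(qz'+R+1)\,\dee f(z')\\
&\ge(1-\theta)\,\gamma(qz+R+1)\,(f(z)-f(a_+)).
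\end{split}
\end{equation}
Put $M(z):=\sqrt{2\log f(z)}-\sigma z$ for large $z>0$. If $M(z)\ge R+1$, then
\[
\sqrt{2\pi}\,\gamma(\sigma z+R+1)f(z)=\exp\frac{(\sigma z+M(z))^2-(\sigma z+R+1)^2}2\ge\exp\frac{M(z)^2-(R+1)^2}2 .
\]
By \eqref{G}, $\limsup_{z\to\infty}M(z)=\infty$. We can therefore fix $z$ such that the last expression in \eqref{lower}, with $\sigma$ in place of $q$, exceeds $\rho$. Then \eqref{first} holds for $q>\sigma$ close to $\sigma$.

The sequence $V(s_k)$ is increasing and bounded by $V(-R)$. In view of \eqref{first}, there is $k\ge1$ such that
\[
V(s_k)-V(s_{k-1})\ge\rho>V(s_{k+1})-V(s_k).
\]
Using \eqref{sum}, we obtain
\begin{align*}
W(s_{k-1},a_+)&<r_0+\rho+V(s_{k-1})+\epsilon\le r_0+\epsilon+V(s_k)\le W(s_k,a_*),\\
W(s_{k+1},a_-)&<r_0-\rho+V(s_{k+1})+\epsilon<r_0+\epsilon+V(s_k)\le W(s_k,a_*).
\end{align*}
By \eqref{coll}, $W$ is not quasi-convex. Lemma~\ref{L2} now gives a datum of the form \eqref{datum} for $t_*=1/2$, and a dilation gives one for every $t_*>0$. $\Box$

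\medskip\noindent
{\bf Proof of Corollary~\ref{C2}.}
By \eqref{order}, $F$ is convex on $(0,\infty)$. Hence \eqref{F} holds with $\sigma=0$, and so does \eqref{G}.
By Lemma~\ref{L1}~(2), $T(f(v))=\infty$ for every Lipschitz function $v$.
Since $F$-convexity is not stronger than convexity, it is not preserved, by Corollary~\ref{C1}~(1). Thus (b) of Theorem~\ref{T1} fails, which is the first assertion. The second follows from Theorem~\ref{T2}. $\Box$

\section{Proofs of Theorems~\ref{T3} and \ref{T4}}

We first compute a second variation. No regularity of $f$ is needed for it.

\begin{lemma}\label{L5}
Let $F$ be admissible and satisfy \eqref{F}, and let $Y$ be an open interval. Let $h=h(z,y)$ be smooth on $\R\times Y$, with $\inf h_z>\sigma$ and with $h_y$, $h_{yy}$ bounded.
Let $w(\cdot,y)$ be the inverse function of $h(\cdot,y)$, and set $U(y):=\int_\R f(w(\xi,y))\gamma(\xi)\,\dee\xi$. Then $U\in C^2(Y)$ and
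\[
U'(y)=-\int_\R h_y\,\gamma(h)\,\dee f(z),\qquad U''(y)=\int_\R(hh_y^2-h_{yy})\,\gamma(h)\,\dee f(z).
\]
Furthermore, $w$ is convex on $\R\times Y$ if and only if $h$ is concave.
\end{lemma}
{\bf Proof.}
By Fubini's theorem, $U(y)=\int_\R\Phi(-h(z,y))\,\dee f(z)$.
If $\sigma<q<\inf h_z$, then $(1+|h|)\gamma(h)\le Ce^{-q^2z^2/2}$, locally uniformly in $y$. By \eqref{growth} we may differentiate twice under the integral sign.
The last assertion holds because $z\ge w(\xi,y)$ is equivalent to $\xi\le h(z,y)$. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{T3}.}
It is clear that (b) implies (a).

\smallskip
\emph{{\rm(a)} implies {\rm(c)}.} Suppose that \eqref{P} fails for an admitted pair $(\zeta,\eta)$. We first arrange that $\eta'$ has compact support.
Take $\chi_k\in C_c^\infty(\R)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on $[-k,k]$, and set
\[
\eta_k(z):=c_k+\eta(0)+\int_0^z\chi_k(s)\eta'(s)\,\dee s,
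\]
where $c_k$ is determined by $\int\eta_k\,\dee\mu_\zeta=0$.
Since $|\eta_k-c_k|\le C(1+|z|)$, dominated convergence shows that $c_k\to0$ and $\int\zeta\eta_k^2\,\dee\mu_\zeta\to\int\zeta\eta^2\,\dee\mu_\zeta$.
As $|\eta_k'|\le|\eta'|$, inequality \eqref{P} fails for $\eta_k$ when $k$ is large. We replace $\eta$ by such an $\eta_k$.

Choose $\delta>0$ so small that $\kappa:=(\eta')^2/|\zeta''|+\delta$ satisfies $\int(\zeta\eta^2+\kappa)\,\dee\mu_\zeta<0$, and define
\[
h(z,y):=\zeta(z)+y\eta(z)-\frac{y^2}2\kappa(z).
\]
If $z\notin\operatorname{supp}\eta'$, then $h_z=\zeta'$ and $\nabla^2h=\operatorname{diag}(\zeta'',-\delta)$ for all $y$.
On the compact set $\operatorname{supp}\eta'\times\{0\}$ we have $h_z=\zeta'$, $h_{zz}<0$, and $\det\nabla^2h=\delta|\zeta''|>0$.
Hence there is a bounded open interval $Y\ni0$ such that $h$ is concave on $\R\times Y$ and $q:=\inf_{\R\times Y}h_z>\sigma$.

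Let $w$ and $U$ be as in Lemma~\ref{L5}. Then $U'(0)=0$ and $U''(0)<0$, so $U$ is not quasi-convex.
The function $w$ is convex on $\R\times Y$, $0<w_\xi\le1/q$, and $w_y=-h_y/h_z$ is bounded.
The supremum of its tangent planes extends it to a convex Lipschitz function on $\R^2$ with $|\partial_1w|\le1/q$.
In the notation of Lemma~\ref{L2}, $W(0,y)=U(y)$ for $y\in Y$. That lemma shows that $(\mathrm Q_n)$ fails for every $n\ge2$.

\smallskip
\emph{{\rm(c)} implies {\rm(b)}.} Let $\phi=f(v)$ with $v$ convex on $\R^n$ and $T(\phi)>1/2$. We show that $e^{\Delta/2}\phi$ is quasi-convex.
The function $v$ is an increasing limit of maxima of finitely many affine functions, and quasi-convexity is stable under pointwise limits.
By Lemma~\ref{L1}~(3) and monotone convergence, we may therefore assume that $v$ is $L$-Lipschitz with $L\sigma<1$.

By Lemma~\ref{L3}, the restriction of $e^{\Delta/2}\phi$ to any line has the form
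\[
U(y)=\int_\R f(w(\xi,y))\gamma(\xi)\,\dee\xi,
\]
where $w$ is convex and Lipschitz and $0\le\partial_1w\le L$. For $\epsilon>0$ with $(L+3\epsilon)\sigma<1$, set
\[
w^\epsilon(\xi,y):=(w*\varrho_\epsilon)(\xi,y)+\epsilon\left(2\xi+\sqrt{1+\xi^2}+\sqrt{1+y^2}\right),
\]
where $\varrho_\epsilon$ is a standard mollifier. Define $U_\epsilon$ as $U$, with $w^\epsilon$ in place of $w$.
By Lemma~\ref{L1}~(2) and dominated convergence, $U_\epsilon\to U$ pointwise as $\epsilon\to0^+$. It remains to prove that $U_\epsilon$ is quasi-convex.

The function $w^\epsilon$ is smooth, its first and second derivatives are bounded, its Hessian is positive definite, and $\epsilon\le w^\epsilon_\xi\le L+3\epsilon$.
Let $h(\cdot,y)$ be the inverse of $w^\epsilon(\cdot,y)$. Differentiating $w^\epsilon(h(z,y),y)=z$, we get $h_z=1/w^\epsilon_\xi$, $h_y=-w^\epsilon_y/w^\epsilon_\xi$, and
\[
w^\epsilon_\xi\,\nabla^2h=-A^{\mathsf T}(\nabla^2w^\epsilon)A,\qquad A:=\begin{pmatrix}h_z&h_y\\0&1\end{pmatrix}.
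\]
Thus $h$ has bounded first and second derivatives, $\inf h_z>\sigma$, and $\nabla^2h$ is negative definite. In particular, $-h_{yy}>h_{zy}^2/|h_{zz}|$.

Let $U_\epsilon'(y_0)=0$, and put $\zeta:=h(\cdot,y_0)\in\mathcal Z_F$ and $\eta:=h_y(\cdot,y_0)$. Lemma~\ref{L5} gives $\int\eta\,\dee\mu_\zeta=0$, and then, by \eqref{P},
\[
U_\epsilon''(y_0)>\int_\R\left(\zeta\eta^2+\frac{(\eta')^2}{|\zeta''|}\right)\dee\mu_\zeta\ge0 .
\]
Hence $U_\epsilon$ has no local maximum, and so it is quasi-convex. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{T4}.}
We begin with assertion (1). The function $f$ is convex, and $\sigma>0$ because \eqref{G} fails.

\smallskip
\emph{Step 1: construction of $\widetilde F$.}
Let $f'$ be the right derivative of $f$, and set $z_1:=F(r_1)$ and $m_0:=f'(z_1)/2>0$. For $\epsilon\in(0,1]$, define
\[
m(z):=\begin{cases}0,&z<a,\\ m_0(1+\epsilon(z_1-z)),&a\le z<z_1,\\ f'(z),&z\ge z_1,\end{cases}
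\qquad \widetilde f(z):=\int_{-\infty}^zm(s)\,\dee s,
\]
where $a<z_1$ is determined by $\widetilde f(z_1)=r_1$. Then $z_1-a\le r_1/m_0$, so $m_0\le m\le m_0+r_1$ on $[a,z_1)$.
The inverse $\widetilde F$ of $\widetilde f|_{[a,\infty)}$ is admissible, equals $F$ on $[r_1,\infty)$, and is strictly convex on $[0,r_1]$. In particular, $\sigma_{\widetilde F}=\sigma$.
The derivative of $m$ is the measure
\[
\dee m=\dee\nu-\epsilon m_0\mathbf 1_{(a,z_1)}\,\dee z,\qquad \nu:=m(a)\delta_a+m_0\delta_{z_1}+f''|_{(z_1,\infty)}\ge0 .
\]
We verify (c) of Theorem~\ref{T3} for $\widetilde F$ when $\epsilon$ is small. Below, $C$ denotes constants depending only on $F$ and $r_1$.

By the convexity of $f$,
\begin{equation}\label{mnu}
m(z)\le f(z+2),\qquad \nu([z,z+1])\le f(z+2)\qquad\text{for }z\ge z_1 .
\end{equation}
Since \eqref{G} fails, there is $R\ge1$ such that
\begin{equation}\label{tail}
f(z+2)\le\exp\frac{(\sigma(z-z_1)+R-1)^2}2\qquad\text{for }z\ge z_1 .
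\end{equation}
We also use the elementary bound
\begin{equation}\label{mills}
\Phi(\xi)\le C\gamma(\xi)\qquad\text{for }\xi\le R .
\end{equation}

\smallskip
\emph{Step 2: integration by parts.}
Let $\zeta$ and $\eta$ be as in Theorem~\ref{T3}~(c). We may assume that the right-hand side of \eqref{P} is finite. Set
\[
\psi:=\frac{\eta}{\zeta'},\qquad E:=\frac{(\zeta'\psi')^2}{|\zeta''|}.
\]
A direct computation gives
\[
\gamma(\zeta)\left(\zeta\eta^2+\frac{(\eta')^2}{|\zeta''|}\right)=\gamma(\zeta)E-\bigl(\gamma(\zeta)\zeta'\psi^2\bigr)' .
\]
The function $\psi$ is bounded, $\zeta''\in L^1(\R)$, and $E\le2(\eta')^2/|\zeta''|+2\psi^2|\zeta''|$. Also, $\gamma(\zeta)m\to0$ as $z\to\infty$, by \eqref{growth} and \eqref{mnu}.
Multiplying the identity by $m$ and integrating by parts, we obtain
\[
\int_\R\left(\zeta\eta^2+\frac{(\eta')^2}{|\zeta''|}\right)\dee\mu_\zeta=D+S-\epsilon m_0N,
\]
with the finite quantities
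\[
D:=\int_a^\infty\gamma(\zeta)Em\,\dee z,\qquad S:=\int_\R\gamma(\zeta)\zeta'\psi^2\,\dee\nu,\qquad N:=\int_a^{z_1}\gamma(\zeta)\zeta'\psi^2\,\dee z .
\]
It therefore suffices to prove that
\begin{equation}\label{goal}
N\le C(D+S).
\end{equation}

\smallskip
\emph{Step 3: the oscillation of $\psi$.} Since $\zeta'>\sigma$,
\begin{equation}\label{curv}
\int_\R\frac{|\zeta''|}{(\zeta')^2}\,\dee z=\int_\R\left(\frac1{\zeta'}\right)'\dee z\le\frac1\sigma .
\end{equation}
By the Cauchy--Schwarz inequality, $(\psi(z)-\psi(b))^2\le\sigma^{-1}|\int_b^zE\,\dee s|$ for all $z$ and $b$. We choose $b\in[a,z_1]$ as follows:
\begin{itemize}
\item[(i)] if $\zeta(z_1)\le R$, then $b:=z_1$;
\item[(ii)] if $\zeta(z_1)>R$ and $\zeta(a)\ge0$, then $b:=a$;
\item[(iii)] if $\zeta(z_1)>R$ and $\zeta(a)<0$, then $b:=\zeta^{-1}(0)$.
\end{itemize}
In each case $\zeta\le R$ on $(a,b)$ and $\zeta\ge0$ on $(b,z_1)$. Fubini's theorem and \eqref{mills} yield
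\begin{equation}\label{osc}
\int_a^{z_1}\gamma(\zeta)\zeta'(\psi-\psi(b))^2\,\dee z\le\frac1\sigma\int_a^b\Phi(\zeta)E\,\dee z+\frac1\sigma\int_b^{z_1}\Phi(-\zeta)E\,\dee z\le CD .
\end{equation}
Hence
\[
N\le CD+2\Theta\psi(b)^2,\qquad \Theta:=\Phi(\zeta(z_1))-\Phi(\zeta(a))\le1 .
\]
In cases (i) and (ii) we have $\Theta\le C\gamma(\zeta(b))$ by \eqref{mills}, and $\nu(\{b\})\ge m_0$. Thus $\Theta\psi(b)^2\le CS$, and \eqref{goal} follows.

\smallskip
\emph{Step 4: case {\rm(iii)}.} Here $\Theta\ge\Phi(1)-1/2$. The condition $\int\eta\,\dee\mu_\zeta=0$ reads $\int\gamma(\zeta)\zeta'\psi m\,\dee z=0$. Together with \eqref{osc}, it gives
\begin{equation}\label{mean}
m_0\Theta|\psi(b)|\le CD^{1/2}+|X|,\qquad X:=\int_{z_1}^\infty\gamma(\zeta)\zeta'\psi m\,\dee z .
\end{equation}
Since $\gamma(\zeta)\zeta'=-(\Phi(-\zeta))'$ and $m(z_1)=2m_0$, integration by parts shows that
\[
X=2m_0\Phi(-\zeta(z_1))\psi(z_1)+\int_{(z_1,\infty)}\Phi(-\zeta)\psi\,\dee\nu+\int_{z_1}^\infty\Phi(-\zeta)\psi'm\,\dee z .
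\]
By \eqref{mills}, \eqref{curv}, and the Cauchy--Schwarz inequality,
\[
X^2\le CS\int_{[z_1,\infty)}\gamma(\zeta)\,\dee\nu+CD\sup_{[z_1,\infty)}\gamma(\zeta)m .
\]
For $z\ge z_1$ we have $\zeta(z)\ge\sigma(z-z_1)+R$, so \eqref{tail} implies $\gamma(\zeta(z))f(z+2)\le e^{-\sigma(z-z_1)}$.
As $\gamma(\zeta)$ is decreasing on $[z_1,\infty)$, \eqref{mnu} shows that the last integral and the supremum are both at most $C$.
Thus $X^2\le C(D+S)$, and \eqref{mean} gives $\psi(b)^2\le C(D+S)$. This proves \eqref{goal}, and assertion (1) follows from Theorem~\ref{T3}.

\smallskip
We turn to assertion (2). Let $F$ be the inverse of
\[
f(z):=\exp\left(\sup_{k\ge1}\left\{k!\,z-\frac{(k!)^2}2\right\}\right),\qquad z\in\R,
\]
which is convex and strictly increasing, with $f(-\infty)=0$.
We have $\log f(z)\le z^2/2$, with equality at $z=k!$. Hence $\sigma_F=1$ and \eqref{G} fails.
At $z=(k+1)!/2$ we have $\log f(z)\le k!\,z=2z^2/(k+1)$. Hence $\liminf_{z\to\infty}z^{-2}\log f(z)=0$.

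Let $\widetilde F$ be given by (1), and suppose that $F_0$-convexity is preserved and weaker than $\widetilde F$-convexity.
By \eqref{order}, $F_0\circ\widetilde f$ is convex and strictly increasing on $(a,\infty)$. So there is $c>0$ such that $F_0(\widetilde f(z))\ge cz$, that is, $f_{F_0}(cz)\le f(z)$, for large $z$.
Therefore $F_0$ satisfies \eqref{F}, and $\liminf_{z\to\infty}z^{-2}\log f_{F_0}(z)=0$.
Lemma~\ref{L4} shows that $\sigma_{F_0}=0$ and that $f_{F_0}$ is convex.
Then $\widetilde f=f_{F_0}\circ(F_0\circ\widetilde f)$ is convex on $(a,\infty)$. This is a contradiction, since $\widetilde f$ is strictly concave on $(a,z_1)$. $\Box$

\section{Preservation of $F$-concavity under the Dirichlet heat flow}

Since Proposition~\ref{P1} is local, it also applies in the setting of \cite{IST}.
Let $a\in(0,\infty]$, and let $F:[0,a)\to[-\infty,\infty)$ be strictly increasing and continuous on $(0,a)$, with $F(0)=-\infty$. Let $f$ be its inverse on $J:=F((0,a))$.
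A function $\phi:\Omega\to[0,a)$ on a convex domain $\Omega\subset\R^n$ is $F$-concave if $F(\phi)$ is concave.
We say that $F$-concavity is preserved under the Dirichlet heat flow in $\Omega$ if, for every bounded $F$-concave datum, the bounded solution with zero boundary values is $F$-concave for all $t>0$.

\begin{theorem}\label{T5}
Let $n\ge1$. Then $F$-concavity is preserved under the Dirichlet heat flow in $\Omega$ if and only if
\[
\lim_{r\to0^+}F(r)=-\infty,\qquad F\in C^2((0,a)),\qquad F'>0,\qquad (\log f')'\text{ is concave on }J .
\]
\end{theorem}
{\bf Proof.}
Under the additional assumption $F\in C^2((0,a))$, this is \cite[Theorem~1.6]{IST}. So we only need to show that preservation implies this regularity.

We may assume that $0\in\Omega$. Fix $z_1\in J$, and set $\phi(z):=f(\min\{z,z_1\})$ for $z>\inf J$ and $\phi(z):=0$ otherwise.
The function $x\mapsto\phi(x_1)$ is bounded and $F$-concave. By scaling, its Dirichlet heat flow in $j\Omega$ is $F$-concave for all $j\ge1$ and $t>0$.
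As $j\to\infty$, the domains $j\Omega$ increase to $\R^n$, and these solutions increase to $[e^{t\Delta}\phi](x_1)\in(0,a)$.
Hence $F(e^{t\Delta}\phi)$ is concave on $\R$ for all $t>0$.
Proposition~\ref{P1} with $K=(\inf J,z_1)$ shows that $f\in C^2(K)$ and $f'>0$ on $K$. Since $z_1$ is arbitrary, $F\in C^2((0,a))$. $\Box$
\medskip

Consequently, the statement of \cite[Theorem~1.5~(A2)]{IST} that log-concavity is the weakest $F$-concavity preserved under the Dirichlet heat flow holds for $n=1$ without the $C^2$ assumption made there.

\end{document}
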